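\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Tannaka duality via Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of Bhatt's Tannaka duality theorem for quasi-compact and quasi-separated (qcqs) algebraic spaces, which is the source of the algebraization results in \cite{Bha16}. The proof rests on one observation. An algebraic space may have too few Zariski opens to be covered by affine ones, but it always has enough to detect whether a complex has cohomology in negative degrees. Tensor functors are easy to control on Zariski opens, and this removes the need for any approximation theorem, cotangent complex or derived scheme.

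\subsection{Tannaka duality}
The statement is \cite[Theorem 1.5]{Bha16}.

\begin{theorem}[Bhatt]
\label{thm:main}
Let $X$ be a qcqs algebraic space and $S$ any algebraic space. Then $f \mapsto f^*$ gives equivalences
\[ \Hom(S,X) \simeq \Fun_\otimes(D_\perf(X),D_\perf(S)) \simeq \Fun^L_\otimes(D(X),D(S)). \]
\end{theorem}

The middle term is the $\infty$-category of exact symmetric monoidal functors. The last is that of colimit-preserving symmetric monoidal functors, which we call \emph{tensor functors}.

Bhatt's proof has two main parts. The first shows that a tensor functor $F$ preserves connective objects. It uses noetherian approximation, approximation by connective perfect complexes, and a reduction to the case where $S$ is a point. The second shows that $F$ carries an \'etale hypercover of $X$ to one of $S$, using cotangent complexes and a criterion for finite presentation. Full faithfulness is quoted from Lurie \cite{DAG8}.

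Bhatt and Halpern-Leistner \cite[Theorem 1.3]{BHL17} simplified the second part and extended it to stacks, by characterizing quasi-affine morphisms of spectral stacks in terms of compact localizations. Stefanich \cite{Ste23} obtained a more general theorem from sheaves of categories. Both take preservation of connective objects as a hypothesis, so neither replaces the first part. Lurie's proof for spectral algebraic spaces \cite[\S 9.6]{SAG} relies on refinements of compact generation that involve the $t$-structure. Mundinger and Sahai \cite{MS26} prove a version over animated rings, following Bhatt in the case of algebraic spaces. When $X$ is a scheme one can work with affine opens; see \cite{BC14} for the abelian analogue and \cite{Che25} for a recent derived treatment.

Here the first part is replaced by a Mayer--Vietoris induction of a few lines (Lemmas \ref{lem:MV} and \ref{lem:exact}), which we believe to be new. The same induction supplies the flatness needed in the second part. That part then reduces to inverting finitely many functions (Lemma \ref{lem:cover}), and full faithfulness comes out of the final descent step.

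The remaining ideas have earlier sources. Applying $F$ to the structure sheaf of an atlas is due to Lurie \cite{DAG8}. The right adjoint of $F$, and the transport of open subspaces along $F$, appear in \cite[\S 2]{Bha16}. The plan of settling for a flat cover, and of testing flatness with the right adjoint, comes from \cite{BHL17} and \cite[\S 9.4]{SAG}. No result of \cite{Bha16} or \cite{BHL17} is used below.

\subsection{Algebraization of jets and products}
For completeness we also derive \cite[Theorems 1.1 and 1.3]{Bha16}, by a condensed form of Bhatt's argument.

\begin{theorem}[Bhatt]
\label{thm:alg}
Let $X$ be a qcqs algebraic space.
\begin{enumerate}
\item If a ring $A$ is complete along an ideal $I$, then $X(A) \to \lim X(A/I^m)$ is bijective.
\item If $A = \prod_i A_i$ is a product of rings, then $X(A) \to \prod_i X(A_i)$ is bijective.
\end{enumerate}
\end{theorem}

\subsection*{Sketch of proofs}
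Let $F:D(X) \to D(R)$ be a tensor functor with right adjoint $G$. If $F$ were pullback along $f:\Spec R \to X$, then $G$ would be $f_*$, and we would have
\[ \Gamma(W,GM) \simeq \Gamma(f^{-1}W,M) \]
for each quasi-compact open $W \subset X$. This formula holds before $f$ is known to exist, with $f^{-1}W$ defined through supports of perfect complexes. By the observation above, $G$ therefore preserves coconnective objects. If $U \to X$ is an affine \'etale atlas, it follows that suitable localizations of the algebra $F(\calO_U)$ form a faithfully flat cover of $R$. Over this cover $F$ factors through $D(U)$, so it comes from a point of $U$, and we conclude by descent.

\subsection*{An outline of the paper}
Theorem \ref{thm:main} is proved in \S \ref{sec:TD}, and Theorem \ref{thm:alg} in \S \ref{sec:alg}.

\subsection*{Notation}
Rings are commutative and discrete. We write $D(Y)$ for the stable $\infty$-category of quasi-coherent complexes on $Y$, and $D(R)$ for $D(\Spec R)$. Objects of $D^{\leq 0}$ are \emph{connective} and objects of $D^{\geq 0}$ are \emph{coconnective}. Functors are derived. Algebras in $D(Y)$ are $E_\infty$-algebras, and $\Map_R$ denotes the space of maps of algebras in $D(R)$. For a qcqs morphism $q:Y' \to Y$, the algebra $q_*\calO_{Y'}$ in $D(Y)$ is denoted simply by $\calO_{Y'}$. We use base change and the projection formula for such $q$ freely.

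We also use four standard facts, each of which is background in \cite{Bha16} as well. In them $X$ and $Y$ are qcqs algebraic spaces.

\begin{enumerate}[(A)]
\item \emph{Compact generation.} In $D(Y)$ the perfect, compact and dualizable objects coincide, and $D(Y) = \Ind(D_\perf(Y))$. For a quasi-compact open $W \subset Y$, the kernel of $D(Y) \to D(W)$ is generated under colimits and shifts by one perfect complex. See \cite[Tags 09IU, 09M8, 0AEC]{Stacks} and \cite{HR17}.

\item \emph{D\'evissage.} There are quasi-compact opens $\emptyset = X_0 \subset \dots \subset X_n = X$ and \'etale maps $Y_j \to X_j$, with $Y_j$ affine, that are isomorphisms over the reduced closed subspaces $X_j \setminus X_{j-1}$. Each $E \in D(X)$ then has Mayer--Vietoris fibre sequences
\[ \Gamma(X_j,E) \to \Gamma(X_{j-1},E) \oplus \Gamma(Y_j,E) \to \Gamma(Y_j \times_X X_{j-1},E). \]
See \cite[\S 5.7]{RG71} and \cite[Tags 08GL, 08GS]{Stacks}.

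\item \emph{Descent.} The functors $R \mapsto X(R)$ and $R \mapsto D(R)$ satisfy descent along faithfully flat ring maps. See \cite[Tag 0APL]{Stacks} and \cite[Corollary D.6.3.3]{SAG}.

\item \emph{Module categories.} For rings $B$ and $R$, the space of tensor functors $D(B) \to D(R)$ is the set of ring maps $B \to R$. If $q:Y' \to Y$ is quasi-affine, then $q_*$ gives a symmetric monoidal equivalence $D(Y') \simeq \Mod_{\calO_{Y'}}(D(Y))$. Consequently, the space of extensions of a tensor functor $F:D(Y) \to D(R)$ to $D(Y')$ is $\Map_R(F(\calO_{Y'}),R)$; an extension $F'$ corresponds to $F'$ applied to the counit $q^*q_*\calO_{Y'} \to \calO_{Y'}$. See \cite[Theorem 4.8.4.6, Corollary 4.8.5.21]{HA} and \cite[Proposition 5.29]{MNN17}.
\end{enumerate}

\section{Tannaka duality for algebraic spaces}
\label{sec:TD}

Fix a qcqs algebraic space $X$, and put $T(R) = \Fun^L_\otimes(D(X),D(R))$. A monoidal natural transformation is invertible on dualizable objects, so $T(R)$ is a space by (A). We will prove:

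\begin{theorem}
\label{thm:affine}
For every ring $R$, the map $X(R) \to T(R)$ is an equivalence.
\end{theorem}

This implies Theorem \ref{thm:main}. Indeed, the second equivalence there follows from (A), as symmetric monoidal functors preserve dualizable objects. Both $\Hom(S,X)$ and $D(S)$ are the limits of their values on affine schemes \'etale over $S$, so the first equivalence reduces to affine $S$.

Our first step is to transport open subspaces along tensor functors.

\begin{lemma}
\label{lem:open}
Let $Y$ be a qcqs algebraic space, $W \subset Y$ a quasi-compact open, and $F:D(Y) \to D(R)$ a tensor functor. Then $F(\calO_W) \simeq \calO_{W'}$ as algebras, for some quasi-compact open $W' \subset \Spec R$.
\end{lemma}

\begin{proof}
Let $K$ be a perfect generator of the kernel of $D(Y) \to D(W)$, and let $W'$ be the open set on which the perfect complex $F(K)$ vanishes. It is quasi-compact by Lemma \ref{lem:support} below. Consider the algebra maps
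\[ \calO_{W'} \to F(\calO_W) \otimes_R \calO_{W'} \leftarrow F(\calO_W). \]
The fibre of $\calO_Y \to \calO_W$ is built from $K$ by colimits and shifts, and $F(K) \otimes_R \calO_{W'} = 0$. Hence the left map is an equivalence. Since $K \otimes \calO_W = 0$, we have $F(K) \otimes_R F(\calO_W) = 0$. Hence the right map is an equivalence by Lemma \ref{lem:support}.
\end{proof}

The piece of commutative algebra just invoked is due to Hopkins, Neeman and Thomason \cite{Nee92}, \cite[Lemma 3.14]{Tho97}. We recall the argument.

\begin{lemma}
\label{lem:support}
Let $K \in D_\perf(R)$, and let $W \subset \Spec R$ be the open set on which $K$ vanishes. Then $W$ is quasi-compact, and $N \simeq N \otimes_R \calO_W$ for every $N \in D(R)$ with $K \otimes_R N = 0$.
\end{lemma}

\begin{proof}
The complex $K$ is defined over a finitely generated subring. Viewing $N$ as a complex over that subring, we may assume $R$ is noetherian. The fibre of $R \to \calO_W$ is a bounded complex with cohomology supported outside $W$, so it suffices to show $R/\fp \otimes_R N = 0$ for all primes $\fp \notin W$. Suppose $\fp$ is a maximal counterexample. For $x \notin \fp$, the module $R/(\fp,x)$ has a finite filtration with quotients $R/\fq$ where $\fq \supsetneq \fp$, so $x$ acts invertibly on $R/\fp \otimes_R N$. Thus $R/\fp \otimes_R N \simeq \kappa(\fp) \otimes_R N$. This vanishes, because $\kappa(\fp) \otimes_R K$ is a non-empty sum of shifts of $\kappa(\fp)$.
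\end{proof}

Now choose $X_j$ and $Y_j$ as in (B). Then $U = \bigsqcup_j Y_j$ is affine, and $p:U \to X$ is an \'etale surjection. Being also separated and quasi-compact, $p$ is quasi-affine by Zariski's main theorem. The next lemma is the observation announced in the introduction.

\begin{lemma}
\label{lem:MV}
Let $E \in D(X)$. If $\Gamma(X_j,E)$ is coconnective for all $j$, then $E$ is coconnective.
\end{lemma}

\begin{proof}
Suppose inductively that $E|_{X_{j-1}}$ is coconnective. Then so is $\Gamma(Y_j \times_X X_{j-1},E)$. Both outer terms of the sequence in (B) are now coconnective, hence so is $\Gamma(Y_j,E)$. As $Y_j$ is affine, $E|_{Y_j}$ is coconnective. Finally, $Y_j$ and $X_{j-1}$ cover $X_j$.
\end{proof}

For the next two lemmas, fix $F \in T(R)$. Let $G:D(R) \to D(X)$ be its right adjoint, and put $C = F(\calO_U)$.

\begin{lemma}
\label{lem:exact}
The functor $F$ preserves connective objects. The functor $C \otimes_R -$ preserves coconnective objects and kills no non-zero object.
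\end{lemma}

\begin{proof}
For $E \in D(X)$ and $M \in D(R)$ there is a natural map
\[ \Gamma(X,E \otimes GM) \to F(E) \otimes_R FG(M) \to F(E) \otimes_R M. \]
For perfect $E$, it is the adjunction equivalence $\RHom(E^\vee,GM) \simeq \RHom(F(E)^\vee,M)$. Both sides commute with colimits in $E$, so it is always an equivalence. Taking $E = \calO_Y$ for a qcqs morphism $Y \to X$, we get
\begin{equation}
\label{eq:key}
\Gamma(Y,GM) \simeq F(\calO_Y) \otimes_R M.
\end{equation}

Let $M$ be coconnective. By Lemma \ref{lem:open}, $F(\calO_{X_j}) \simeq \calO_{S_j}$ for some quasi-compact open $S_j \subset \Spec R$. So \eqref{eq:key} reads $\Gamma(X_j,GM) \simeq \Gamma(S_j,M)$, and the right side is coconnective. By Lemma \ref{lem:MV}, $GM$ is coconnective. Hence $F$ preserves connective objects by adjunction, and $C \otimes_R M \simeq \Gamma(U,GM)$ is coconnective.

If $M$ is any object with $C \otimes_R M = 0$, then $\Gamma(U,GM) = 0$. As $U$ is an affine cover of $X$, this gives $GM = 0$, and so $M \simeq \Gamma(X,GM) = 0$.
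\end{proof}

Any localization of $C$ that is concentrated in degree $0$ is thus flat over $R$. We check that there are enough of these.

\begin{lemma}
\label{lem:cover}
There is a faithfully flat ring map $R \to R'$ and a map of $R$-algebras $C \to R'$.
\end{lemma}

\begin{proof}
Let $\calA = \tau^{\leq 0} \calO_U$ be the underived pushforward of the structure sheaf of $U$, and let $\overline{U} = \Spec_X \calA$. As $p$ is quasi-affine, $U$ is a quasi-compact open in $\overline{U}$. By Lemma \ref{lem:exact}, the algebra $P = F(\calA)$ is connective and $C$ is coconnective. Therefore the algebra map $P \to C$ factors through the ordinary ring $B = H^0(P)$.

Apply Lemma \ref{lem:open} to $U \subset \overline{U}$ and the tensor functor
\[ D(\overline{U}) \simeq \Mod_{\calA}(D(X)) \xrightarrow{\ F\ } \Mod_P(D(R)) \xrightarrow{\,-\otimes_P B\,} D(B). \]
It gives $C \otimes_P B \simeq \calO_V$ for an open subset $V = \bigcup_{i=1}^r \Spec B[1/g_i]$ of $\Spec B$, where $g_i \in B = H^0(P)$. The factorization $P \to B \to C$ yields maps of $P$-algebras
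\[ C \to \calO_V \to C \]
whose composite is the identity. So $C[1/g_i]$ is a retract of $\calO_V[1/g_i] = B[1/g_i]$, and is therefore an ordinary ring. Put $R' = \prod_{i=1}^r C[1/g_i]$.

Let $M$ be an $R$-module and let $N = C \otimes_R M$. By Lemma \ref{lem:exact}, $N$ is coconnective, hence so is $R' \otimes_R M = \prod_i N[1/g_i]$. This says that the higher Tor groups vanish, so $R'$ is flat. If $R' \otimes_R M = 0$, then every $N[1/g_i]$ vanishes, so $N \otimes_B \calO_V = 0$. But $N$ is an $\calO_V$-module, hence a retract of $N \otimes_B \calO_V$. Thus $N = 0$, and $M = 0$ by Lemma \ref{lem:exact}.
\end{proof}

By (D), the set $U(R)$ is the space of tensor functors $D(U) \to D(R)$. Moreover, the fibre of $U(R) \to T(R)$ over any $F$ is $\Map_R(F(\calO_U),R)$. We need to compute this fibre when $F$ is a pullback; the result is a special case of \cite[Lemma 3.2.8]{DAG8}.

\begin{lemma}
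\label{lem:fibre}
The natural map $U(R) \to U(R) \times_{T(R)} X(R)$ is an equivalence.
\end{lemma}

\begin{proof}
We compare fibres over a point $f \in X(R)$. Let $V = U \times_X \Spec R$, a quasi-affine scheme. As $p$ is flat, $f^*\calO_U \simeq \calO_V$. The map of fibres thus goes from the set of sections of $V \to \Spec R$ to $\Map_R(\calO_V,R)$, and it sends a section to evaluation along that section.

View $V$ as an open subscheme of $\Spec B$, where $B = H^0(\calO_V)$, and consider the restriction map from $\Map_R(\calO_V,R)$ to the set $\Map_R(B,R)$. Its fibre over $\varphi:B \to R$ is
\[ \Map_R(\calO_V \otimes_{B,\varphi} R,R) = \Map_R(\calO_{V'},R), \]
where $V' \subset \Spec R$ is the preimage of $V$. If $V' = \Spec R$, this space is contractible. Otherwise it is empty, since $\calO_{V'} \otimes_R \kappa(s) = 0$ for $s \notin V'$. So $\Map_R(\calO_V,R)$ is the set of sections of $\Spec B \to \Spec R$ that land in $V$.
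\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
The equivalence in Lemma \ref{lem:fibre} is a section of the projection to $U(R)$, so that projection is an equivalence too. In other words, for every ring $R$, the map $X(R) \to T(R)$ has contractible fibre over each point that lifts to $U(R)$.

Now let $F \in T(R)$ be arbitrary, and choose $R'$ as in Lemma \ref{lem:cover}. The map $F(\calO_U) \otimes_R R' \to R'$ shows that the image of $F$ in $T(R')$ lifts to $U(R')$. The same then holds over each tensor power $R' \otimes_R \dots \otimes_R R'$. By (C), both $X$ and $T$ satisfy descent along $R \to R'$. The fibre of $X(R) \to T(R)$ over $F$ is therefore a totalization of contractible spaces, and so is contractible.
\end{proof}

\section{Algebraization of jets and products}
\label{sec:alg}

We treat the two parts of Theorem \ref{thm:alg} together, following \cite[\S 4, \S 7]{Bha16}. In part (1), write $A_i = A/I^i$ for $i \geq 1$. In both parts, let $\calC = \lim D_\perf(A_i)$, with unit $\one$; in part (2) this limit is a product. The derived limit of the $A_i$ is $A$, so base change identifies $D_\perf(A)$ with the thick subcategory of $\calC$ generated by $\one$. By Theorem \ref{thm:main}, the map $X(A) \to \lim X(A_i)$ is
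\[ \Fun_\otimes(D_\perf(X),D_\perf(A)) \to \Fun_\otimes(D_\perf(X),\calC). \]
Hence it is injective, and a family $(f_i)$ is in its image as soon as $(f_i^*K) \in D_\perf(A)$ for all $K \in D_\perf(X)$. To check this, say that $M = (M_i) \in \calC$ has \emph{amplitude in $[a,b]$} if each $M_i$ has Tor-amplitude in $[a,b]$. Every object $(f_i^*K)$ has amplitude in some finite interval.

\begin{lemma}
\label{lem:cells}
Let $\calB$ be a class of objects of $\calC$. Assume that, whenever $M \in \calB$ has amplitude in $[a,b]$, there is a map $\one^{\oplus r}[-b] \to M$ that is surjective on each $H^b(M_i)$ and has cofibre in $\calB$. Then every such $M$ lies in $D_\perf(A)$.
\end{lemma}

\begin{proof}
We use induction on $b-a$. If $a<b$, the cofibre has amplitude in $[a,b-1]$, which gives the inductive step. If $a=b$, then the terms of $M[b]$ and of the fibre $L$ of $\one^{\oplus r} \to M[b]$ are finite projective modules. The boundary map $M[b] \to L[1]$ is a class in $\lim^1 \Hom(M_i[b],L_i)$. This group vanishes, as the system is a product or a tower of surjections. So $M[b]$ is a retract of $\one^{\oplus r}$.
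\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
For (1), take $\calB = \calC$. If $M$ has amplitude in $[a,b]$, then $H^b(M_i)$ is the reduction of $H^b(M_{i+1})$ modulo $I^i$. So a finite set of generators of $H^b(M_1)$ lifts to $\lim H^b(M_i)$, and then to maps $\one[-b] \to M$ by the Milnor sequence. The lifts generate each $H^b(M_i)$, since $I/I^i$ is nilpotent. Thus Lemma \ref{lem:cells} applies.

For (2), fix maps $f_i:\Spec A_i \to X$. Call an ordinary $A_i$-algebra $R$ \emph{split} if $\Spec R \to X$ lifts to $U$. Let $\calB$ consist of those $M$ for which there is an integer $d$ with the following property: for all $i$ and all split $R$, the object $M_i \otimes_{A_i} R$ is represented by a bounded complex of projective modules, each generated by $d$ elements. This class contains every $(f_i^*K)$, as $U$ is affine. It is closed under taking cofibres of maps from $\one^{\oplus r}[-b]$. So it remains to bound, independently of $i$, the number of generators of the finite module $H = H^b(M_i)$ when $M \in \calB$ has amplitude in $[a,b]$.

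For split $R$, the top cohomology $H^0(H \otimes_{A_i} R) = H^b(M_i \otimes_{A_i} R)$ is generated by $d$ elements, because the cocycles of degree $b$ in a complex as above form a direct summand. Let $Q$ be a quotient of $H$ supported in $f_i^{-1}(X_j)$. The closed set $\Supp(Q) \setminus f_i^{-1}(X_{j-1})$ is the spectrum of a reduced quotient $R$ of $A_i$, and $R$ is split by (B). By Nakayama's lemma, dividing $Q$ by $d$ suitable elements leaves a module supported in $f_i^{-1}(X_{j-1})$. Starting with $Q = H$ and $j = n$, and descending to $j = 0$, we find that $H$ is generated by $nd$ elements.
\end{proof}

\end{document}
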